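# Exact gravitational lensing by the Eddington-inspired Born-Infeld wormhole with an inclined cosmic string

Claude

*Autonomous unpublished manuscript*

## Abstract

Lensing by the Eddington-inspired Born-Infeld (EiBI) wormhole with a cosmic string has so far been studied in the equatorial plane. We solve it for arbitrary positions of the source and observer, on either side of the throat. Each image is labelled by its winding number about the string, and its position, magnification and arrival time follow from exact formulas. Einstein rings split into half rings, whose caustics are dense on two circles when the string parameter $a$ is irrational. For an aligned source, the flux ratio of the first two relativistic images tends to $5/3$ of its string-free value as the tension goes to zero. Finally, we prove that for $5/6<a<1$ the position angles of seven consecutive images determine the tension and inclination of the string, outside an explicit exceptional set. No knowledge of the radial metric is needed, and seven cannot be replaced by six.

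## 1 Introduction

The singularities of general relativity motivate modified theories such as EiBI gravity [1], which admits wormhole (WH) solutions. Such objects may carry topological defects. A straight cosmic string removes a wedge from space [2], and the same construction threads a string through any spherical body [3].

Gravitational lensing probes these geometries. The strong field method goes back to Bozza et al. [4]. For the Ellis WH without a string, the exact lens map was given by Perlick [5] and Müller [6], the strong field limit by Tsukamoto [7], and the microlensing formulas by Abe [8].

Recently, Ahmed [9] computed the equatorial deflection angle of the EiBI WH with a string. Li, Liu, Meng, Zhong and Zhou [10] derived its equatorial strong field observables. Ahmed, Sakallı and Al-Badawi [11] added a global monopole. They wrote down the non-equatorial orbit equation but solved only the equatorial case, where the string and the monopole are degenerate. For black holes with a string, individual non-equatorial geodesics are known [12, 13], and thin discs have been imaged [14]. Wei and Liu [15] found, in a quasi-equatorial approximation, that the string displaces the caustics.

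A string breaks the rotational symmetry about the line of sight. The equatorial plane is therefore a special case, and even there the magnification depends on neighbouring non-equatorial rays. In this work we find all rays joining an arbitrary source to an arbitrary observer, and then solve the inverse problem. We use the known unfolding of the angular motion onto a round sphere [3, 12], and label rays by winding number as is done for a string in flat space [16]. The radial integrals are those of [5, 6]. To our knowledge, the classification of images and caustics, the convergence criterion for the total flux, and the inversion results are new.

Sect. 2 gives the exact lens equation, magnifications and caustics. Sect. 3 treats the strong field limit. Sect. 4 discusses observables and the recovery of the string from the images, and Sect. 5 concludes. The longer proofs are in the appendices.

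## 2 Lensing of the EiBI wormhole with an inclined cosmic string

### 2.1 Spacetime

The metric of [9, 10] is

$$
ds^2=-dt^2+\Big(1+\frac{\varepsilon}{r^2}\Big)^{-1}dr^2+r^2(d\theta^2+a^2\sin^2\theta\,d\varphi^2). \tag{1}
$$

Here $a=1-4G\mu_{\rm cs}\in(0,1]$, and the deficit angle is $\delta=2\pi(1-a)$. The WH has $\varepsilon=-\lambda^2$. With $r^2=\ell^2+\lambda^2$, $\ell\in\mathbb R$, and $\Phi=a\varphi$,

$$
ds^2=-dt^2+d\ell^2+r^2(d\theta^2+\sin^2\theta\,d\Phi^2). \tag{2}
$$

The axis is removed, and rays that hit it are discarded.

The observer is at $(\ell_O>0,\theta_O,\varphi=0)$, so $\theta_O$ is the angle between the string and the line of sight. The source is at another point $(\ell_S\ne0,\theta_S,\varphi_S)$. A direction on the sky is given by its angular distance $\Theta$ from the lens centre and its position angle $\chi$. The latter is measured from the projected string, $-\partial_\theta$, towards $\partial_\varphi$. Rays are traced backwards from the observer.

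Light rays are geodesics of the spatial metric, which is a warped product. The angular projection of a ray is thus a geodesic of $d\theta^2+\sin^2\theta\,d\Phi^2$, with initial direction $\chi$. If $\gamma$ is the arc length of this projection, then $(\ell,\gamma)$ follows a geodesic of

$$
d\ell^2+r^2d\gamma^2 , \tag{3}
$$

with impact parameter $b=r_O\sin\Theta$.

### 2.2 Exact lens equation

**Angular part.** Let $\Phi$ run over $\mathbb R$ along a ray. The ray reaches the source direction when $\theta=\theta_S$ and $\Phi$ equals one of

$$
\Phi_k=a(\varphi_S+2\pi k),\qquad k\in\mathbb Z. \tag{4}
$$

Regard $(\theta,\Phi)$ as coordinates on a round unit sphere. The projection of the ray is then a great circle.

If $\sin\chi=0$, then $\Phi$ stays zero until the ray hits the string. Otherwise $\Phi$ is strictly monotone, with the sign of $\sin\chi$. The circle meets the observer's meridian plane only at $\gamma=n\pi$, where $|\Phi|=n\pi$. Hence $\gamma$ and $|\Phi|$ always lie between the same multiples of $\pi$.

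Let $\mathbf N_k$ be the point $(\theta_S,\Phi_k)$ of the unit sphere. In the observer's frame $(-\mathbf e_\theta,\mathbf e_\varphi,\mathbf e_r)$ it is $(\sin\gamma_k\cos\chi_k,\ \sin\gamma_k\sin\chi_k,\ \cos\gamma_k)$. Therefore

$$
\begin{aligned}
\cos\gamma_k&=\cos\theta_O\cos\theta_S+\sin\theta_O\sin\theta_S\cos\Phi_k,\\
z_k\equiv \sin\gamma_k\,e^{i\chi_k}&=\sin\theta_S\,(A-B\cos\Phi_k+i\sin\Phi_k),
\end{aligned} \tag{5}
$$

where $A=\sin\theta_O\cot\theta_S$ and $B=\cos\theta_O$.

Suppose $\Phi_k\notin\pi\mathbb Z$. Exactly one great circle passes through the observer's direction and $\mathbf N_k$, and it is not a meridian. The sign of $\Phi_k$ orients it. It attains the azimuth $\Phi_k$ exactly once, and does so at $\mathbf N_k$, because it crosses each half meridian at one point. Thus (5) has exactly one admissible solution, fixed by

$$
\Big\lfloor\frac{\gamma_k}{\pi}\Big\rfloor=\Big\lfloor\frac{|\Phi_k|}{\pi}\Big\rfloor,\qquad
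\cot\chi_k=\frac{A-B\cos\Phi_k}{\sin\Phi_k},\qquad
\operatorname{sgn}\sin\chi_k=\operatorname{sgn}\Phi_k. \tag{6}
$$

If $\Phi_k=n\pi\neq0$, every great circle of the right orientation arrives at the polar angle $\theta_n$. Here $\theta_n=\theta_O$ for even $n$, and $\theta_n=\pi-\theta_O$ for odd $n$.

**Radial part.** The surface (3), with $\gamma\in\mathbb R$, is complete and simply connected, and has curvature $-\lambda^2/r^4<0$. By the Cartan–Hadamard theorem, exactly one geodesic joins $(\ell_O,0)$ to $(\ell_S,\gamma)$, and it has no conjugate points. This defines smooth functions $\Theta(\gamma)$ and $b(\gamma)$.

Integrating $d\gamma=b\,|d\ell|/(r\sqrt{r^2-b^2})$ gives

$$
\gamma=\begin{cases}
2K(\lambda^2/b^2)-h_O-h_S & \text{if the ray turns,}\\
2(b/\lambda)K(b^2/\lambda^2)-h_O-h_S & \text{if it crosses the throat,}\\
|h_O-h_S| & \text{otherwise.}
\end{cases} \tag{7}
$$

Here $h_{O,S}=F\big(\arcsin(b/r_{O,S})\,\big|\,\lambda^2/b^2\big)$, and $K,F$ are elliptic integrals of the first kind. The travel time is $T(\gamma)=\int r\,|d\ell|/\sqrt{r^2-b^2}$. The first variation of length gives $dT/d\gamma=b$.

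Combining the two parts gives all the images.

> **Result 1.** For each $k\in\mathbb Z$:
>
> 1. If $\Phi_k\notin\pi\mathbb Z$, there is exactly one image. It lies at $(\Theta(\gamma_k),\chi_k)$, given by (5)–(7), and arrives after the time $T(\gamma_k)$.
> 2. If $\Phi_k=0$, there is exactly one image. Its ray is meridional, with $\gamma_k=|\theta_S-\theta_O|$.
> 3. If $\Phi_k=n\pi\ne0$, there is no image unless $\theta_S=\theta_n$. In that case the image is the open half ring $\Theta=\Theta(|n|\pi)$, $n\sin\chi>0$.
>
> There are no other images.

Eqs. (4)–(6) do not involve $r(\ell)$. The optical metric of any static spherically symmetric lens has the form $d\ell^2+r(\ell)^2d\Omega^2$. So these equations hold for every such lens threaded by a string, including black holes and the case $\varepsilon>0$.

### 2.3 Magnification and caustics

A change $d\chi$ rotates the ray about the observer's radial line and moves its end point by $r_S|\sin\gamma|\,d\chi$. A change $d\Theta$ moves the end point by $J\,d\Theta$ in the orthogonal direction. Here $J>0$ is the Jacobi field of (3), equal to $\sqrt{r_S^2-b^2}\,|\partial\gamma/\partial\Theta|$.

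The pencil subtends the solid angle $\sin\Theta\,d\Theta\,d\chi$, and there is no redshift. Relative to an unlensed source at the distance $D=r_O+r_S$, the magnification is therefore

$$
\mu_k=\frac{W(\gamma_k)}{|\sin\gamma_k|},\qquad
W=\frac{D^2\sin\Theta}{r_SJ}=\frac{D^2\,b\,|db/d\gamma|}{r_Or_S\sqrt{(r_O^2-b^2)(r_S^2-b^2)}}. \tag{8}
$$

The function $W$ is smooth and positive for $\gamma>0$, and does not depend on $a$. At $\gamma=0$, eq. (8) is read as a limit.

Since $J>0$, conjugate points occur only at $\gamma=\pi,2\pi,\dots$. The parity of an image is thus $(-1)^{\lfloor\gamma_k/\pi\rfloor}$, and the caustic on the source sphere consists of the points

$$
C_n:\quad \theta=\theta_n,\quad \varphi=\frac{n\pi}{a}\ \ (\mathrm{mod}\ 2\pi),\qquad n\in\mathbb Z\setminus\{0\}. \tag{9}
$$

The two half rings of order $|n|$ appear together exactly when $C_n=C_{-n}$, that is, when $n/a\in\mathbb Z$. This gives the following dichotomy.

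> **Result 2.** If $a$ is irrational, the caustic is dense on the circles $\theta=\theta_O$ and $\theta=\pi-\theta_O$, and no source produces a complete Einstein ring. If $a=P/Q$ in lowest terms, the caustic is finite, and complete rings occur exactly at the orders divisible by $P$.

For $a<1$ one has $1-a\ge1/Q$, so $P\ge a/(1-a)$. With $G\mu_{\rm cs}=10^{-6}$, no ring of order below about $2.5\times10^5$ is complete.

## 3 Light deflection in the strong field limit

As $\gamma\to\infty$, eq. (7) forces $b\to\lambda$. Put $b=\lambda(1+\eta)$. The functions $h_{O,S}$ are analytic near $b=\lambda$, where they equal $\ln[(r+\lambda)/|\ell|]$. Also

$$
2K(m)=\ln\frac{16}{1-m}+O\big((1-m)\ln(1-m)\big),
$$

and this expansion may be differentiated. The first two cases of (7) both give

$$
\gamma=\ln\frac{8\kappa}{\eta}+O(\eta\ln|\eta|),\qquad
\kappa=\frac{\ell_O\ell_S}{(r_O+\lambda)(r_S+\lambda)}. \tag{10}
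$$

Both $\kappa$ and $\eta$ are negative for a source beyond the throat.

Let $\sin\Theta_\infty=\lambda/r_O$. Inverting (10), and using (8) and $dT/d\gamma=b$, we obtain

$$
\Theta_k-\Theta_\infty=8\kappa\tan\Theta_\infty\,e^{-\gamma_k}\big[1+O(\gamma_ke^{-\gamma_k})\big], \tag{11}
$$

$$
\mu_k=\frac{8D^2\lambda^2}{r_Or_S(r_O+\lambda)(r_S+\lambda)}\,\frac{e^{-\gamma_k}}{|\sin\gamma_k|}\big[1+O(\gamma_ke^{-\gamma_k})\big], \tag{12}
$$

$$
T_k=\text{const}+\lambda\gamma_k-8\kappa\lambda e^{-\gamma_k}+O(\gamma_ke^{-2\gamma_k}). \tag{13}
$$

The error terms are uniform in $a$ and in the angular positions.

For a distant, aligned, equatorial source and a distant observer, $\gamma_k=|2k+1|\pi a$ and $\kappa\to1$. Then (11) reproduces the image positions of [10].

The magnification in [10] is proportional to $1/\psi$, where $\psi$ is the angular offset of the source. That factor presupposes symmetry about the line of sight. The exact factor is $1/|\sin\gamma_k|$, which differs from image to image and is generally finite at $\psi=0$.

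This factor also introduces small divisors into the total flux. Let $d_n$ be the distance from the source direction to $C_n$ in the metric $d\theta^2+d\Phi^2$, with $\Phi$ taken modulo $2\pi a$. Appendix A proves the following.

> **Result 3.** For a source off the caustic, $\sum_k\mu_k$ is finite if and only if
> $$\sum_{n\ne0}\frac{e^{-\pi|n|}}{d_n}<\infty. \tag{14}$$
> This always holds if $a$ is rational or $\theta_S\notin\{\theta_O,\pi-\theta_O\}$. If $a$ is irrational, the non-caustic sources with infinite total magnification form a residual subset of the two circles, of Hausdorff dimension zero.

At such a source every single image is regular. The divergence is a property of point sources in geometric optics. An extended source of bounded surface brightness has finite flux.

## 4 Observational aspects of the wormhole with a cosmic string

Consider a small deficit and a nearly aligned source, with $\varphi_S=\pi+\xi$ and $\theta_S=\pi-\theta_O+y$. For $j=2k+1$ we have $\Phi_k=j\pi+a\xi-j\delta/2$. Define

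$$
x_j=\Big(a\xi-\frac{j\delta}{2}\Big)\sin\theta_O,\qquad \rho_j=\sqrt{x_j^2+y^2}. \tag{15}
$$

At fixed $\theta_O$ and for $\rho_j\ll1$, eqs. (5) and (6) give

$$
z_k=-(y+ix_j)+O(\rho_j^2),\qquad
\gamma_k=|j|\pi+\operatorname{sgn}(jx_j)\,\rho_j+O(\rho_j^2). \tag{16}
$$

Each image thus responds to its own effective source position. Consecutive positions are separated by $\delta\sin\theta_O$, across the string.

### 4.1 Strong field limit

The first two relativistic images on one side of the string have $j=3,5$. By (8) and (16),

$$
\frac{\mu_1}{\mu_2}=\frac{\rho_5}{\rho_3}\,\frac{W(3\pi)}{W(5\pi)}\,\big[1+O(\rho_3+\rho_5)\big],\qquad
\frac{W(3\pi)}{W(5\pi)}\simeq e^{2\pi}. \tag{17}
$$

Without a string, $\rho_5=\rho_3$. With a string and exact alignment, $\xi=y=0$, one has $\rho_5/\rho_3=5/3$ for every $\delta>0$ and every inclination. The limits of perfect alignment and zero tension therefore do not commute. The brightness difference tends to about $7.38$ magnitudes, in place of the $6.82$ given by the ratio $e^{2\pi a}$ of [10].

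The position angles also change at order unity when the offset is comparable to $\delta$. For example, $\xi=0$ and $y=\tfrac12\delta\sin\theta_O$ give $\tan\chi_k\simeq-j$, however small the tension. By comparison, the string changes the equatorial separation $\Theta_1-\Theta_\infty$ only by the fraction $3\delta/2$.

These images are very faint. For $\Theta_\infty=26.5\ \mu$as, $r_S=r_O$, $\theta_O=\pi/2$ and $G\mu_{\rm cs}=10^{-6}$, eq. (12) gives $\mu_1\approx10^{-18}$ at alignment.

### 4.2 Weak field limit

Let $\ell_S>0$, $\lambda\ll b\ll r_O,r_S$, and $D_*=r_Or_S/D$. To leading order, (7) reads

$$
\gamma-\pi=\frac{\pi\lambda^2}{4b^2}-\frac{b}{D_*}.
$$

Set $b_E=(\pi\lambda^2D_*/4)^{1/3}$, $\rho_E=b_E/D_*$ and $X=b/b_E$. The images $j=\pm1$ obey

$$
X^{-2}-X=\operatorname{sgn}(jx_j)\frac{\rho_j}{\rho_E},\qquad
\mu=\frac{1}{|(1-X^{-3})(1+2X^{-3})|}. \tag{18}
$$

These are the formulas of [8], but with a different source offset for each image.

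Each equation has exactly one positive root. When $x_{\pm1}\neq0$ there are thus two weak field images, one on each side of the string, rather than the single image reported in [10]. Inside the wedge $|a\xi|<\delta/2$, both lie outside the Einstein radius and have positive parity. In the example of Sect. 4.1 they are at right angles as seen from the lens centre.

An aligned source gives no ring. For $\delta\sin\theta_O\ll\rho_E$, eq. (18) gives it the finite total magnification

$$
\mu\simeq\frac{4\rho_E}{3\delta\sin\theta_O}.
$$

For a bulge lens with $r_O=r_S=4$ kpc and $\lambda=10^9$ km, $\rho_E\approx5.9\times10^{-6}$. With $\theta_O=\pi/2$ and $G\mu_{\rm cs}=10^{-10}$, the magnification is about $3\times10^3$.

### 4.3 Recovering the string from the images

We assume that the lens centre and the order of the labels are known. The direction of the string on the sky is not assumed known.

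**Known radial geometry.** Suppose $\lambda,\ell_O,\ell_S$ are known, with $\ell_S>\ell_O$ or $\ell_S<0$, so that a ray meets the source sphere at most once. Then (7) converts each $\Theta_k$ into $\gamma_k$. The vectors $\mathbf N_k$ are thus known up to a common rotation.

By (4), they are consecutive vertices of a regular polygon about the string axis. With $\mathbf u_k=\mathbf N_{k+1}-\mathbf N_k$,

$$
\cos2\pi a=\frac{\mathbf u_k\cdot\mathbf u_{k-1}}{|\mathbf u_k|^2},\qquad
\text{string axis}\ \parallel\ \mathbf u_{k-1}\times\mathbf u_k. \tag{19}
$$

So three consecutive images determine $a\in(1/2,1)$ and the orientation of the string.

Two do not. One can move the axis slightly along the great circle bisecting $\mathbf N_k$ and $\mathbf N_{k+1}$. This changes the rotation angle $2\pi a$, while the open conditions in (6) persist.

**Unknown radial geometry.** Only the position angles are now usable. By (5), $z_k$ is a combination of $1,\cos k\delta,\sin k\delta$. Hence

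$$
z_{k+3}-z_k=\tau\,(z_{k+2}-z_{k+1}),\qquad \tau=1+2\cos2\pi a. \tag{20}
$$

Each $z_k$ is an unknown real multiple of the measured $e^{i\chi_k}$. For seven images, (20) is a homogeneous system of eight real linear equations for the seven multipliers. It does not depend on where $\chi$ is measured from.

Call a configuration *exceptional* if $\theta_S\in\{\pi/2,\ \theta_O,\ \pi-\theta_O\}$. Equivalently, $A=0$ or $A=\pm B$. Appendices B and C prove the following.

> **Result 4.** Consider any static spherically symmetric lens with a string, with $5/6<a<1$, in a non-exceptional configuration. Take images with seven consecutive labels, for which $\Phi_k\notin\pi\mathbb Z$.
>
> Among all $\tau\in(2,3]$, the system (20) has a nonzero solution only for the true value, and that solution is unique up to scale. The seven position angles therefore determine $a$ uniquely in $(5/6,1]$. They also determine the projected string, $|\cos\theta_O|$ and $|\cos\theta_S|$.
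>
> The statement is false with six images.

This removes the degeneracy in [11]. A global monopole with parameter $\alpha$ divides the right side of (7) by $\alpha$, so the equatorial deflection depends only on $a\alpha$. The position angles depend on $a$ and not on $\alpha$.

The equatorial configuration has $A=B=0$. All its images lie on one line, so its position angles carry no information on $a$.

## 5 Conclusion

We have solved the lensing problem of the EiBI WH with a cosmic string at arbitrary inclination and finite distances. The solution recovers the equatorial positions of the relativistic images in [10]. It corrects the magnifications, the flux ratio and the weak field image count given there. The string halves the Einstein rings, and it changes flux ratios and position angles at order unity when the source offset is comparable to the deficit angle.

Three images determine the string when the radial geometry is known. Seven position angles determine it for any radial geometry, and both numbers are optimal.

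We have assumed a thin static string and geometric optics. A finite core adds rays that are not covered here [17]. Result 4 is a uniqueness statement for exact data, and we have not estimated its sensitivity to noise. The two weak field images are the most accessible to observation.

## Appendix A: Proof of Result 3

Put $p=\sin\theta_O\sin\theta_S$. From (5),

$$
\sin^2\gamma_k=4\Big[\sin^2\frac{\theta_O-\theta_S}{2}+p\sin^2\frac{\Phi_k}{2}\Big]\Big[\cos^2\frac{\theta_O+\theta_S}{2}+p\cos^2\frac{\Phi_k}{2}\Big].
$$

The two brackets add up to one. In the $(\theta,\Phi)$ plane, the first is comparable to the squared distance from $S_k=(\theta_S,\Phi_k)$ to the nearest point $\tilde C_n=(\theta_n,n\pi)$ with $n$ even. The second is the same with $n$ odd.

Hence $|\sin\gamma_k|\asymp e_k\equiv\min_n|S_k-\tilde C_n|$, with constants independent of $k$. By (6) and (12),

$$
\mu_k\asymp \frac{e^{-|\Phi_k|}}{e_k}\qquad\text{for large }|k|.
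$$

For the labels with no image, $e_k$ is bounded below. Including them therefore does not affect convergence.

Now $d_n=\min_k|S_k-\tilde C_n|$. If $n$ attains the minimum $e_k$, then $|\Phi_k-n\pi|\le\pi$ and $e_k\ge d_n$. If $k$ attains the minimum $d_n$, then $|\Phi_k-n\pi|\le\pi$ and $d_n\ge e_k$. Both correspondences are boundedly many-to-one. So $\sum_k\mu_k$ and (14) converge together.

If $a$ is rational, $d_n$ takes finitely many values, all positive. If the source is off the two circles, $d_n$ is bounded below. In both cases (14) holds.

For irrational $a$ we use the standard argument for Liouville numbers. On each circle, the set

$$
\bigcup_{|n|\ge N}\{d_n<e^{-\pi|n|}\}
$$

is open and dense. The intersection over $N$ is residual, and remains so after removing the countable caustic. The series (14) diverges on it.

Conversely, divergence requires $d_n<n^2e^{-\pi|n|}$ infinitely often. Since $\sum_n(n^2e^{-\pi|n|})^s<\infty$ for every $s>0$, the divergence set has Hausdorff dimension zero. ∎

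## Appendix B: Seven position angles suffice

Shift the labels to $k=-3,\dots,3$, so that $\Phi_k\equiv\Phi_0-k\delta\pmod{2\pi}$. Regard $z_k$ as a vector in $\mathbb R^2$.

Let $z'_k$ be a nonzero solution of (20) with $\tau$ replaced by $\sigma=1+2\cos\delta'\in(2,3]$, where $0\le\delta'<\pi/3$. Assume $z_k\times z'_k=0$ for these seven labels. We show that $\sigma=\tau$ and that $z'$ is a constant multiple of $z$.

**Case 1: $\delta'\in\{\delta,2\delta,\delta/2\}$.** Here $z\times z'$ is a trigonometric polynomial in $k\min(\delta,\delta')$ of degree at most three. Its frequencies lie in $(-\pi,\pi)$. It vanishes at seven consecutive integers, so it vanishes identically by Vandermonde's determinant.

Thus $R=(A-B\cos\Phi)/\sin\Phi$ is the ratio of the components of $z'$. It is therefore a rational function of $e^{ik\delta'}$ of degree at most two. Since $A\ne\pm B$, it has degree exactly two in $w=e^{ik\delta}$.

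- If $\delta'=\delta/2$, its degree in $e^{ik\delta'}$ would be four, which is impossible.
- If $\delta'=2\delta$, it would have period $\pi$ in $\Phi$, which forces $A=0$.

So $\delta'=\delta$. The components of $wz$ are coprime polynomials in $w$ of maximal degree two, and those of $wz'$ have degree at most two. Hence $z'$ is a constant multiple of $z$.

**Case 2: all other $\delta'$.** A basis of scalar solutions of (20) is $(1,p,q)$, with $p$ even, $q$ odd, $p_0=q_0=0$, and

$$
(p_1,p_2,p_3)=(1,\ \tau+1,\ \tau^2),\qquad (q_1,q_2,q_3)=(1,\ \tau-1,\ \tau^2-2\tau).
$$

Define $p',q'$ in the same way with $\sigma$. Then

$$
z_k\times z'_k=(1,p_k,q_k)\,M\,(1,p'_k,q'_k)^T.
$$

The columns of the $3\times3$ matrix $M$ lie in the span of the coefficient vectors of the two components of $z$. So $\det M=0$. These two components are independent and $z'\ne0$, so $M\ne0$.

The equation at $k=0$ gives $M_{11}=0$. The other six equations split into two systems at $k=1,2,3$:

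- an even system for the coefficients of $p,\ p',\ pp',\ qq'$;
- an odd system for the coefficients of $q,\ q',\ qp',\ pq'$.

To solve them, define

$$
\begin{aligned}
m_1&=2\sigma(\tau^2-2\tau-\sigma), & m_2&=2\tau(\sigma^2-2\sigma-\tau),\\
e&=(\tau+\sigma)^2-\tau\sigma(\tau-1)(\sigma-1), & e'&=\tau\sigma(\tau-1)(\sigma-1)-(\tau+\sigma-2)^2,\\
f_1&=\tau\sigma(\tau\sigma-2\tau-2\sigma+3), & f_2&=(\tau-\sigma)\big[(\tau-1)(\sigma-1)+1\big].
\end{aligned}
$$

With $u=\tau-1\in(1,2)$ and $v=\sigma-1\in(1,2]$,

$$
e\ge\tau\sigma(4-uv)>0,\qquad
\frac{e'}{uv}=(uv-1)+\Big(u-\frac uv\Big)+\Big(v-\frac vu\Big)>0.
$$

Also $\tau^2-2\tau=1+2\cos2\delta$. So $m_1$ vanishes only for $\delta'=2\delta$, and $m_2$ only for $\delta=2\delta'$. Thus $m_1m_2\ne0$.

Up to sign, the even system has the $3\times3$ minor $(\tau-\sigma)e$, and the odd system has the minors $(\tau-\sigma)(f_1\pm f_2)$. Since $e\ne0$ and $f_2\neq0$, both systems have rank three. Their general solution, which can be checked by substitution, is

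$$
M=\begin{pmatrix}
0 & m_2c_1 & -2\tau(\sigma^2+\tau-2)\,c_2\\
m_1c_1 & -(m_1+m_2+e)\,c_1 & -(f_1+f_2)\,c_2\\
2\sigma(\tau^2+\sigma-2)\,c_2 & (f_1-f_2)\,c_2 & e\,c_1
\end{pmatrix},
$$

with $c_1,c_2$ real. Expanding the determinant gives

$$
\det M=-m_1m_2\,c_1\,\big(e\,c_1^2+e'c_2^2\big).
$$

Since $e,e'>0$, we must have $c_1=0$ and $c_2\ne0$.

The first column of $M$ is then a nonzero multiple of $(0,0,1)^T$. So $q\propto\sin(\Phi-\Phi_0)$ is a linear combination of $A-B\cos\Phi$ and $\sin\Phi$. This requires $A\sin\Phi_0=0$, contrary to the hypotheses. Case 2 cannot occur.

**Reading off the geometry.** The data now determine the ellipse (5) up to scale. Its centre lies on the projected string, and differs from the origin because $A\ne0$. In units of the major semi-axis, the minor semi-axis is $|B|=|\cos\theta_O|$, and the distance of the centre is $|A|=\sin\theta_O|\cot\theta_S|$. ∎

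## Appendix C: Six position angles do not suffice

Take any $\delta,\delta'\in(0,\pi/3)$ with $\delta'/\delta\notin\{\tfrac12,1,2\}$. Choose $a\varphi_S=5\delta/2$ and $a'\varphi_S'=5\delta'/2$.

For $k=0,\dots,5$ put $t=\tfrac52-k$. Then $\Phi_k=2\pi k+\delta t$ is positive and not in $\pi\mathbb Z$. The six images exist in the WH spacetime, with $\chi_k\in(0,\pi)$ and

$$
\cot\chi_k=R(t)=\frac{A-B\cos\delta t}{\sin\delta t}.
$$

The same holds for the primed configuration.

The functions $R$ and $R'$ are odd. So all six position angles agree if $R=R'$ at $t=\tfrac12,\tfrac32,\tfrac52$. These are three homogeneous linear equations for $(A,B,A',B')$, and they have a nonzero solution. After scaling it so that $|B|,|B'|<1$, it defines angles $\theta_O,\theta_S,\theta_O',\theta_S'$.

It remains to show that neither configuration is exceptional. By symmetry, consider the unprimed one.

If $A=B=0$, the equations force $A'=B'=0$, which is excluded. In the other exceptional cases, $R$ is a nonzero multiple of $\tan\nu t$ or $\cot\nu t$, with $\nu\in\{\delta,\delta/2\}$.

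Clearing denominators in $R-R'$ then gives a sum of at most six exponentials. Their frequencies $\pm\nu$ and $\pm\nu\pm\delta'$ lie in $(-\pi,\pi)$. The sum vanishes at six points of unit spacing, so $R\equiv R'$.

But the poles of $R$ are spaced by $\pi/\delta$ or $2\pi/\delta$, and those of $R'$ by $\pi/\delta'$ or $2\pi/\delta'$. This contradicts the choice of $\delta'/\delta$. Hence two non-exceptional configurations with different tensions share six consecutive position angles. ∎
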